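\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof that finitely many flat shadow boundaries through each point characterize ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.~Zawalski proved that a sufficiently smooth convex body in $\R^n$ is an ellipsoid if each of its tangent hyperplanes contains $L(n)$ point light sources in general position whose shadow boundaries are flat. We give a short, self-contained proof under the same smoothness assumptions and with the same constants, $L(4)=7$ and $L(n)=n+2$ for $n\geq5$. In dimension three the constant drops from $31$ to $16$. We also show that for $n\geq4$ the constants are optimal in the local form of the theorem.
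\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^n$, $n\geq3$, be a convex body with smooth boundary. A point light source outside $K$, possibly at infinity, determines a \emph{shadow boundary}: the set of points of $\partial K$ whose tangent hyperplanes contain the source. It is \emph{flat} if it lies in a hyperplane. All shadow boundaries of an ellipsoid are flat, and one may ask: \emph{how many flat shadow boundaries does it take to recognize an ellipsoid?}

W.~Blaschke \cite{Bl} showed that the sources at infinity suffice. A.~Marchaud \cite{Ma} studied sources on an arbitrary plane, and G.R.~Burton \cite{Bu} treated sources filling a neighborhood of the body. The following conjecture is due to I.~Gonz\'alez-Garc\'ia, J.~Jer\'onimo-Castro, E.~Morales-Amaya, and D.J.~Verdusco-Hern\'andez.

\begin{conjecture}[cf. \cite{GJMV}]\label{con}
If all points of an embedded $(n-1)$-sphere $S$ enclosing $K$ create flat shadow boundaries, then $K$ is an ellipsoid.
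\end{conjecture}

J.~Jer\'onimo-Castro, L.~Montejano, and E.~Morales-Amaya \cite{JMM} proved this for smooth $K$ and polyhedral $S$. B.~Zawalski \cite{Z} then found that, given enough smoothness, finitely many sources on each tangent hyperplane suffice. Our purpose is to simplify the proof of his result.

\begin{definition}
Light sources on $T_p\partial K$, different from $p$, are in \emph{general linear position with respect to $p$} if any $n-1$ of the lines joining them to $p$ have linearly independent directions.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.3 and \S6]{Z}}]\label{thm:high}
Put $L(4)=7$ and $L(n)=n+2$ for $n\geq5$. Let $K\subset\R^n$, $n\geq4$, be a convex body with $C^3$ boundary. If each tangent hyperplane $T_p\partial K$ contains $L(n)$ light sources in general linear position with respect to $p$ whose shadow boundaries are flat, then $K$ is an ellipsoid.
\end{theorem}

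\begin{theorem}[{cf. \cite[Theorem~1.4]{Z}, where $L(3)=31$}]\label{thm:three}
The same holds for $n=3$ with $L(3)=16$, provided that $\partial K$ is of class $C^5$.
\end{theorem}

Every ray issuing from $K$ meets $S$, so these theorems give Conjecture~\ref{con} for bodies of the stated smoothness. As in \cite{Z}, we use only the flatness near $p$ of the shadow boundaries through $p$.

We keep Zawalski's plan, which is to show that $\partial K$ has third-order contact with a quadric at every point of positive curvature. From \cite{Z} we also take the decomposition \eqref{eq:A} and its symmetry, the connectivity of the non-orthogonality graph, the summation along a cycle, and the elimination of two parameters when $n=3$. These are all reproved below. The simplifications are as follows.
\begin{itemize}
\item In \cite{Z} the constants come from ear decompositions, Tutte's theorem on $3$-connected graphs, lists of graphs on seven vertices, and a case analysis of Gram matrices. Here they come from one double count, valid for all $n\geq4$ (Lemma~\ref{lem:lines}), followed by a few lines of linear algebra.
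\item To pass from third-order contact to a quadric, \cite{Z} quotes a low-regularity form of the Maschke--Pick--Berwald theorem, proved in \cite{Zq} with generalized Wronskians and computer algebra. We integrate the equation directly (Lemma~\ref{lem:quadric}).
\item The repeated implicit differentiations of \cite[\S4]{Z} are replaced by Taylor expansion along a curve. For $n=3$ the calculation becomes short enough to do by hand.
\end{itemize}
No outside result is needed beyond calculus and the identity theorem for analytic functions.

\section{Definitions and basic concepts}

Put $d=n-1$. Let $M\subset\R^n$ be a convex hypersurface of class $C^3$ with Gauss curvature $\kappa$, and let $\kappa(p)>0$. Affine coordinates $(x,z)\in\R^d\times\R$ centered at $p$ are \emph{canonical} if near $p$ the hypersurface is the graph of
$$f(x)=\tfrac12|x|^2+\tfrac16T(x,x,x)+o(|x|^3),\qquad T=D^3f(0).$$
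For $w\in\R^d$ let
$$T_w(a,b,c)=\ip wa\ip bc+\ip wb\ip ca+\ip wc\ip ab.$$
Two canonical systems differ by an orthogonal change of $x$, a rescaling, and a shear $x\mapsto x+zw$. The first two rotate and rescale $T$, and the shear adds $T_w$ to it. So the following notion does not depend on the coordinates.

\begin{definition}
The point $p$ is \emph{quadratic} if $T=T_w$ for some $w$.
\end{definition}

Any graph $z=f(x)$ with $D^2f>0$ is put in canonical form at a given point by subtracting an affine function and changing $x$ linearly. Hence, with subscripts denoting derivatives, a point of the graph is quadratic exactly when
\begin{equation}\label{eq:w}
f_{ijk}=w_if_{jk}+w_jf_{ki}+w_kf_{ij}
\end{equation}
holds there for some numbers $w_1,\dots,w_d$.

The next lemma is the Maschke--Pick--Berwald theorem \cite[Theorem~II.4.5]{NS} in class $C^3$; see also \cite{Zq}. A direct proof for $C^4$ surfaces, which likewise uses the gradient map, is in \cite[Appendix~B]{ST}. We avoid the fourth derivative in the spirit of the proof that umbilical $C^2$ surfaces are planar or spherical \cite{Pa}.

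\begin{lemma}\label{lem:quadric}
Let $n\geq3$. Suppose that $\kappa>0$ on $M$ and that all points of $M$ are quadratic. Then each point has a neighborhood in $M$ on which
\begin{equation}\label{eq:q}
q=0\quad\text{and}\quad\kappa^2|\nabla q|^{2n+2}=1
\end{equation}
for some polynomial $q$ of degree at most two.
\end{lemma}

\begin{proof}
Write $M$ locally as a graph $z=f(x)$ in orthonormal coordinates, with $D^2f>0$. Contracting \eqref{eq:w} with the inverse Hessian gives $\partial_k\log\det D^2f=(n+1)w_k$. So the $C^1$ function $\rho=(\det D^2f)^{-1/(n+1)}$ satisfies
\begin{equation}\label{eq:rho}
\rho f_{ijk}+\rho_if_{jk}+\rho_jf_{ki}+\rho_kf_{ij}=0.
\end{equation}
For a constant vector $a$, this says that $\mathrm d(\rho f_{aa})=-2\rho_a\,\mathrm df_a$.

Take $y=\nabla f$ as local coordinates, ranging over a ball, and let $V(y)$ be the value of $\nabla_x\rho$ at the corresponding point. Since $f_a=\ip ay$, the last identity shows that $\rho f_{aa}=h(\ip ay)$ for a $C^1$ function $h$, and that $\ip a{V(y)}=-\frac12h'(\ip ay)$. Thus every $a$ orthogonal to $y-y'$ is orthogonal to $V(y)-V(y')$, that is,
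$$V(y)-V(y')=\tau(y,y')\,(y-y').$$
Adding these relations around a nondegenerate triangle shows that its three sides have the same factor $\tau$. As $d\geq2$, any two segments are linked by a chain of such triangles, so $\tau$ is constant. Hence $\nabla\rho-\tau\nabla f$ is constant, and $\rho=\tau f+l$ with $l$ affine.

The left side of \eqref{eq:rho} now equals $(\frac\tau2f^2+lf)_{ijk}$. Therefore $\frac\tau2f^2+lf$ is a polynomial $r$ of degree at most two, and
$$q(x,z)=\tfrac\tau2z^2+l(x)z-r(x)$$
vanishes on the graph. There $\nabla q=\rho\,(-\nabla f,1)$, and \eqref{eq:q} follows from $\kappa=(1+|\nabla f|^2)^{-(n+1)/2}\det D^2f$.
\end{proof}

\section{Infinitesimal properties of flat shadow boundaries}

Fix canonical coordinates at $p$. A light source on $T_pM$ other than $p$ has the form $(u/s,0)$ with $|u|=1$ and $s\in\R$, where $s=0$ stands for a source at infinity. The tangent hyperplane at $(x,f(x))$ contains it if and only if
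\begin{equation}\label{eq:shadow}
f_u(x)=s\bigl(\ip{\nabla f(x)}x-f(x)\bigr).
\end{equation}

\begin{lemma}\label{lem:one}
If this shadow boundary is flat near $p$, then near $p$ it lies in a hyperplane $\ip ux=mz$, and
$$T(u,a,a)=(s-m)|a|^2\quad\text{for all }a\perp u.$$
\end{lemma}

\begin{proof}
Expanding \eqref{eq:shadow} gives
\begin{equation}\label{eq:second}
\ip ux+\tfrac12T(u,x,x)-\tfrac s2|x|^2+o(|x|^2)=0.
\end{equation}
By the implicit function theorem, for each $a\perp u$ there is a curve of solutions $x(t)=ta+o(t)$. If $\ip ex=mz$ is a hyperplane containing the shadow boundary near $p$, then
$$\ip e{x(t)}=\tfrac m2|a|^2t^2+o(t^2).$$
Hence $e$ is orthogonal to every $a\perp u$. Also $e\neq0$, since otherwise $m=0$ as well. So we may take $e=u$. Substitute $x(t)$ in \eqref{eq:second} and divide by $t^2$.
\end{proof}

\section{Proofs of the main theorems}

For $n\geq4$, the constant $L(n)$ is the least integer $L$ satisfying
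\begin{equation}\label{eq:L}
(d-1)L>d(d+1),\qquad\text{that is,}\qquad L>d+2+\frac2{d-1}.
\end{equation}
This inequality arises from the following statement about lines.

\begin{lemma}\label{lem:lines}
Let $d\geq3$ and let $L$ satisfy \eqref{eq:L}. Consider $L$ affine lines in $\R^d$, any $d$ of which have linearly independent directions. If every two of them meet or have orthogonal directions, then all of them pass through one point.
\end{lemma}

\begin{proof}
Form a graph by calling two lines neighbors if they meet. A line is orthogonal to at most $d-1$ others, so it has at least $L-d$ neighbors. Any $d+1$ or more lines induce a connected subgraph. Otherwise their directions would split into two nonempty, mutually orthogonal sets, whose spans would have total dimension greater than $d$.

Suppose that the lines are not concurrent. Since the graph is connected, some line is met by two others at distinct points. Since $L-1\geq d+1$, those two are joined by a path avoiding the first line. So there is a cycle whose lines are not concurrent. Let $C$ be a shortest such cycle and let $k$ be its length. The intersections of consecutive lines of $C$ are the vertices of a closed polygon that is not a single point. Its sides sum to zero and lie on $k$ different lines, so $k\geq d+1\geq4$.

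We claim that every line has at most two neighbors in $C$. If two non-consecutive lines of $C$ met, they would split $C$ into two shorter cycles. Each of these would be concurrent, necessarily at the common point of the two lines, and then $C$ would be concurrent too. This proves the claim for lines of $C$.

Now suppose that a line $\ell$ outside $C$ has three neighbors in $C$. They cut $C$ into three arcs, and since $k\geq4$, two of the arcs have at most $k-3$ edges each. Let $\ell'$ be the common end of these two arcs. Closing each of them through $\ell$ gives two cycles shorter than $C$, both concurrent at $\ell\cap\ell'$. So the two neighbors of $\ell'$ in $C$ meet, which we have just excluded.

Counting the pairs formed by a line of $C$ and one of its neighbors, we obtain
$$(d+1)(L-d)\leq k(L-d)\leq2L,$$
contrary to \eqref{eq:L}.
\end{proof}

\begin{lemma}\label{lem:point}
Let $n\geq4$ and $\kappa(p)>0$. If $L(n)$ light sources on $T_pM$, in general linear position with respect to $p$, have shadow boundaries that are flat near $p$, then $p$ is quadratic.
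\end{lemma}

\begin{proof}
Let $u_1,\dots,u_L$ be the directions of the sources in canonical coordinates. Define symmetric operators $A_i$ by $\ip{A_ia}b=T(u_i,a,b)$. By Lemma~\ref{lem:one}, the form $\ip{A_ix}x-\lambda_i|x|^2$ vanishes on $u_i^\perp$ for some $\lambda_i$. It is therefore divisible by $\ip{u_i}x$, and so
\begin{equation}\label{eq:A}
A_ix=\lambda_ix+\ip{u_i}xv_i+\ip{v_i}xu_i
\end{equation}
for some vector $v_i$. The symmetry of $T$ gives $A_iu_j=A_ju_i$, whence
$$\ip{u_i}{u_j}(v_i-v_j)\in\operatorname{span}\{u_i,u_j\}.$$
This means that any two of the lines $v_i+\R u_i$ are orthogonal or meet. By Lemma~\ref{lem:lines} they have a common point $w$, so $v_i=w+\mu_iu_i$.

The operators corresponding to $T-T_w$ are then
$$A_i'x=\lambda_i'x+2\mu_i\ip{u_i}xu_i,\qquad\lambda_i'=\lambda_i-\ip w{u_i}.$$
Comparing the coefficients of $u_j$ in $A_i'u_j=A_j'u_i$ gives
$$\lambda_i'=2\ip{u_i}{\mu_ju_j}\quad\text{for all }i\neq j.$$
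So for $j\neq k$ the vector $\mu_ju_j-\mu_ku_k$ is orthogonal to the other $L-2\geq d$ directions, which span $\R^d$. It is therefore zero, and $\mu_j=\mu_k=0$. Thus all $\mu_i$ and $\lambda_i'$ vanish, every $A_i'$ is zero, and $T=T_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
The curvature is positive at a point of $\partial K$ farthest from the origin. Let $U$ be a connected component of $\{\kappa>0\}\subset\partial K$. By Lemma~\ref{lem:point} all its points are quadratic. By Lemma~\ref{lem:quadric}, $U$ is a real-analytic hypersurface, and some polynomial $q$ of degree at most two satisfies \eqref{eq:q} on a nonempty open part of it. These identities extend to $U$ by analyticity and to its closure by continuity. The second one forces $\kappa>0$ on the closure. So $U$ is open and closed, and $U=\partial K$.

The nonzero polynomial $q$ vanishes on $\partial K$, so the maximum of $|q|$ over $K$ is positive and attained at an interior point $o$. Then $q(o+x)=q(o)(1-Q(x))$ for a quadratic form $Q$. Every ray from $o$ meets $\partial K$, at a point where $Q=1$. Hence $Q$ is positive definite and $K=o+\{Q\leq1\}$.
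\end{proof}

For $n=3$, Lemma~\ref{lem:one} places no restriction on $T$, and we need two more terms of the expansion.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
It suffices to show that every point $p$ with $\kappa(p)>0$ is quadratic, since the preceding proof then applies. Let $F_j$ be the homogeneous Taylor term of $f$ of degree $j$ in canonical coordinates at $p$. A binary cubic is the sum of a harmonic one and a multiple of $|x|^2$. So after a shear and a rotation, $F_3=\gamma\operatorname{Re}(x_1+ix_2)^3$. We must show that $\gamma=0$.

For $u=(\cos\theta,\sin\theta)$, introduce coordinates $\xi,\eta$ by $x_1+ix_2=e^{i\theta}(\xi+i\eta)$. Then
$$F_3=A(\xi^3-3\xi\eta^2)+B(\eta^3-3\xi^2\eta),\qquad A=\gamma\cos3\theta,\quad B=\gamma\sin3\theta.$$
Let $b_j$ be the coefficient of $\xi^j\eta^{4-j}$ in $F_4$, and let $c$ be that of $\xi\eta^4$ in $F_5$. These are trigonometric polynomials in $\theta$ of degrees at most $4$ and $5$, respectively.

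Suppose that the source $(u/s,0)$ has a flat shadow boundary. Near $p$ this curve is parametrized by $\eta$, and $\xi=mz$ on it by Lemma~\ref{lem:one}. Thus $\xi=\frac m2\eta^2+mB\eta^3+O(\eta^4)$, and along the curve, modulo $o(\eta^4)$,
\begin{align*}
z&=\tfrac12\eta^2+B\eta^3+\bigl(\tfrac18m^2-\tfrac32Am+b_0\bigr)\eta^4,\\
f_\xi&=mz-3A\eta^2+(b_1-3Bm)\eta^3+\bigl(\tfrac34Am^2-6B^2m+b_2m+c\bigr)\eta^4,\\
\ip{\nabla f}x-f&=z+F_3+2F_4=z+B\eta^3+\bigl(2b_0-\tfrac32Am\bigr)\eta^4.
\end{align*}
Insert these in \eqref{eq:shadow}. The coefficient of $\eta^2$ gives $s=m-6A$. The next two coefficients then give
\begin{gather}
4Bm=N,\qquad\text{where }N=12AB+b_1,\label{eq:third}\\
3Am^2-(18A^2+6B^2+2b_0-b_2)m+18Ab_0+c=0.\label{eq:fourth}
\end{gather}
Multiplying \eqref{eq:fourth} by $16B^2$ and using \eqref{eq:third}, we find that $\theta$ is a zero of
\begin{align*}
P&=3AN^2-4BN(18A^2+6B^2+2b_0-b_2)+16B^2(18Ab_0+c)\\
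&=-144AB^2(3A^2+2B^2)+(\text{terms of degree at most }13).
\end{align*}
If $\gamma\neq0$, the factors $A$, $B^2$, and $3A^2+2B^2=\gamma^2(2+\cos^23\theta)$ have degrees exactly $3$, $6$, and $6$. Then $P$ is a trigonometric polynomial of degree exactly $15$, with at most $30$ zeros modulo $2\pi$. But $(u,s)$ and $(-u,-s)$ describe the same source, so our $16$ sources give $32$ distinct zeros. Hence $\gamma=0$.
\end{proof}

\section{Bounds on the number of point light sources}

Lemmas~\ref{lem:quadric} and~\ref{lem:point} are local: for $n\geq4$, a positively curved $C^3$ patch with $L(n)$ sources at each point is locally a quadric. In this form the constants are optimal. Our example is the $\ell^4$ ball, on which $n$ families of flat shadow boundaries were found in \cite[\S6]{Z}. It carries $\binom{n+1}2$ such families.

\begin{proposition}
Let $n\geq4$ and $M=\{x\in(0,\infty)^n:\sum x_i^4=1\}$. Each $T_pM$ contains $L(n)-1$ light sources in general linear position with respect to $p$ whose shadow boundaries are flat, but no open part of $M$ lies in a quadric.
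\end{proposition}

\begin{proof}
The last assertion follows from analyticity, because the $\ell^4$ ball is not an ellipsoid.

In homogeneous coordinates the equation of the boundary is $\sum_{i=0}^n\varepsilon_ix_i^4=0$, where $\varepsilon_0=-1$ and $\varepsilon_i=1$ otherwise. Let $e_0,\dots,e_n$ be the standard basis and put $E_i=\varepsilon_ip_i^{-3}e_i$. The tangent hyperplane at $x$ contains the point $[E_i-E_j]$ if and only if $(x_i/p_i)^3=(x_j/p_j)^3$. So this source lies on $T_pM$, and its shadow boundary lies in the hyperplane $x_i/p_i=x_j/p_j$.

Regard these sources as the edges of the complete graph on $\{0,\dots,n\}$. A forest with $n-1$ edges gives independent vectors $E_i-E_j$ and has two components. For a vector in their span, the coordinates in the basis $(E_i)$ sum to zero over each component. For $p=\sum\varepsilon_ip_i^4E_i$, this fails on the component not containing $0$. Therefore every subgraph without cycles shorter than $n$ gives sources in general linear position. Take the cycle of length $n+1$ if $n\geq5$, and $K_{2,3}$, which has six edges, if $n=4$.
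\end{proof}

Some of these sources are at infinity, but on a smaller patch a projective transformation makes them all finite. It is conjectured in \cite[\S6]{Z} that $n+1$ sources suffice for closed convex hypersurfaces. The example does not refute this, since its sources degenerate on the coordinate hyperplanes. It does show that a proof could not be purely local.

\section{Concluding remarks}

\subsection{Smoothness}
As noted in \cite[\S7]{Z}, Theorem~\ref{thm:high} also holds in class $C^{2,1}$. Our proof covers this case with one more step. Lemmas~\ref{lem:one} and~\ref{lem:point} apply at almost every point of positive curvature, since $D^2f$ is differentiable almost everywhere. So \eqref{eq:rho} holds almost everywhere, with $\rho$ locally Lipschitz. The field $V$ is now only locally bounded and measurable, and $\ip aV$ agrees almost everywhere with a function of $\ip ay$. The mollifications of $V$ have this property everywhere on a smaller ball. They are therefore of the form $\tau y+b$, and so is their limit $V$. The rest is unchanged.

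\subsection{The fifth-order relation}
The counterpart of \eqref{eq:fourth} in \cite[\S5]{Z}, rewritten in our normalization, has $\frac{27}2A^2$ in place of $18A^2$. Our coefficient can be checked on
$$f=\tfrac12\eta^2+\tfrac12(\xi-3\eta^2)^2+(\xi-3\eta^2)^3,$$
illuminated along the $\xi$-axis. Near the origin the shadow boundary lies in the plane $\xi=6z$, and the values $(A,B,m,b_0,b_2,c)=(1,0,6,\frac92,-9,27)$ satisfy \eqref{eq:fourth}.

\end{document}
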